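# A short proof of the central limit theorem for self-normalized sample covariance matrices

Claude

*Autonomous unpublished manuscript*

**Abstract.** Yang, Zheng and Chen proved a central limit theorem for linear spectral statistics of the sample covariance matrix of self-normalized observations. We give a short proof of their full theorem. It starts from the deterministic equivalent of the matrix and inserts the observations one at a time. A single telescoping sum for the log-determinant then gives the centering, the bias and the Gaussian fluctuation together. No central limit theorem for random matrices is quoted. The proof needs only four moments, no density, and no lower bound on the nonzero population eigenvalues.

## 1. The theorem

Throughout we assume the following.

- The vectors $Z_1,\dots,Z_n\in\mathbb R^p$ have i.i.d. entries from a fixed law with mean $0$, variance $1$ and fourth moment $3+\kappa<\infty$.
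- $y_n=p/n\to y\in(0,\infty)$.
- The $p\times p$ matrices $\Sigma\ge0$ are deterministic, $\|\Sigma\|$ is bounded, $\operatorname{tr}\Sigma\asymp p$, and the spectral distribution $H_p$ of $\Sigma$ converges weakly to $H$.

With the convention $0/0=0$, put
$$
S=\frac{\operatorname{tr}\Sigma}{n}\sum_{k=1}^n\frac{\Sigma^{1/2}Z_kZ_k^\top\Sigma^{1/2}}{|\Sigma^{1/2}Z_k|^2},
\qquad \nu_n=p\,(F^S-F_{y_n,H_p}),\qquad G_n(f)=\int f\,d\nu_n .
$$
Here $F^S$ is the spectral distribution of $S$, and $F_{y,H}$ is the Marchenko–Pastur law, whose Stieltjes transform solves
$$
m(z)=\int\frac{dH(t)}{t(1-y-yzm(z))-z}.\tag{1}
$$
Let $\underline m$ be the Stieltjes transform of $\underline F_{y,H}=(1-y)\delta_0+yF_{y,H}$, and let
$$
J=\Big[(1-\sqrt y)_+^2\liminf\lambda_{\min}(\Sigma),\ (1+\sqrt y)^2\limsup\|\Sigma\|\Big].
$$
Set $\omega=-1/\underline m$ and $\alpha_j=\int t^j\,dH$. For $z,w\notin J$ define
$$
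\phi_j(z)=\int\frac{t^j\,dH(t)}{t-\omega(z)},\qquad
a(z,w)=y\int\frac{t^2\,dH(t)}{(t-\omega(z))(t-\omega(w))},\qquad
\rho=\frac{2\alpha_2}{\alpha_1^2}\phi_1-\frac{2}{\alpha_1}\phi_2,
$$
$$
K(z,w)=\frac{2y}{\alpha_1}\Big[\frac{\alpha_2}{\alpha_1}\phi_1(z)\phi_1(w)-\phi_1(z)\phi_2(w)-\phi_2(z)\phi_1(w)\Big],
$$
$$
\mu(z)=\tfrac12\log(1-a(z,z))+\rho(z)-\tfrac12K(z,z),\qquad
\sigma(z,w)=K(z,w)-2\log(1-a(z,w)).
$$

**Theorem.** *Let $f_1,\dots,f_d$ be analytic in a neighbourhood of $J$.*

*(a) The vectors $(G_n(f_1),\dots,G_n(f_d))$ are tight.*

*(b) If $\kappa=0$, or if $\Sigma=I$, they converge in law to a Gaussian vector with means and covariances*
$$
\mathsf m(f_i)=\frac1{2\pi \mathrm i}\oint f_i(z)\mu'(z)\,dz,\qquad
\mathsf c(f_i,f_j)=-\frac1{4\pi^2}\oint\!\!\oint f_i(z)f_j(w)\,\partial_z\partial_w\sigma(z,w)\,dz\,dw .
$$

The contours surround $J$ counterclockwise. For complex-valued functions the covariance is bilinear. The variable $G_n(f)$ is defined with probability tending to one (see (16)), and we set it to zero otherwise.

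This contains both parts of Theorem 1 of Yang, Zheng and Chen [1]. Section 7 checks that the formulas agree term by term.

### Previous work

For general $\Sigma$, the theorem of [1] also assumes a moment of order $4+\zeta$, a bounded density for the entries, and a lower bound $p^{-C}$ on the nonzero eigenvalues of $\Sigma$.

Li and Zhou [3] treated elliptical populations. Li, Wang, Yao and Zhou [4] obtained a Gaussian approximation for arbitrary kurtosis, with a modified centering, assuming five moments and $\Sigma$ bounded below. Chen and Wang [5] replaced the fifth moment by regular variation of index greater than $4$. The case $\Sigma=I$ corresponds, by transposition, to sample correlation matrices; see Gao, Han, Pan and Yang [6], and Li, Pan, Xie and Zhou [7] for heavier tails. Yin and Zhou [8] give an abstract theorem that assumes moment bounds of all orders for quadratic forms and confinement of the spectrum with overwhelming probability.

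The proofs for general $\Sigma$ in [3, 4, 5] follow the scheme of Bai and Silverstein [2]. That scheme truncates and recentres the data, and cuts the contour near the real axis using strong tail bounds for the extreme eigenvalues. It then proves finite-dimensional convergence with leave-one-out and leave-two-out resolvents, proves tightness of the process, and finds the mean by a separate expansion. The appendices of [1] were not available to me, so my comparison of methods is with these papers.

### What is new

The proof below uses one sequence of resolvents $R_0,\dots,R_n$, where $R_k$ depends only on the first $k$ observations.

- Self-normalization is handled by one exact identity, (4). The matrix is never truncated.
- One Gronwall estimate replaces the stability analysis of equation (1).
- The mean and the fluctuation come from one Taylor expansion, (15). The covariance comes from the equation $u'=u^2$.
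- Only the trivial norm bound on resolvents is used, and the extreme eigenvalues are needed only in probability.

The three extra hypotheses of [1] disappear as a result. We do not treat the extensions in [4, 5, 7].

Several ingredients have precedents. Adding rank-one terms one at a time goes back to Marchenko and Pastur [9]. Our interpolation is a discrete form of the method of characteristics, used in continuous time in [10, 11, 12, 13]. Lemma 5 is an elementary random version of the Carleman–Levinson–Sjöberg argument (see [14]). Extending a central limit theorem from a dense class of test functions is a standard device (see [15]).

## 2. Classical facts used

**(F1) Extreme eigenvalues** [16, 17]. The largest eigenvalue of $n^{-1}\sum_k Z_kZ_k^\top$ tends in probability to $(1+\sqrt y)^2$. If $y<1$, the smallest tends to $(1-\sqrt y)^2$.

**(F2) The Marchenko–Pastur law** ([18], [19, Chapter 6]). Let $y>0$ and let $H$ be supported in $[c_1,c_2]\subset[0,\infty)$. Then $F_{y,H}$ is supported in $[c_1(1-\sqrt y)_+^2,\,c_2(1+\sqrt y)^2]$, and $\underline F_{y,H}$ is a probability measure. Off the support of $\underline F_{y,H}$ one has $\underline m\ne0$, $-1/\underline m\notin\operatorname{supp}H$, and
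$$
z=-\frac1{\underline m}+y\int\frac{t\,dH(t)}{1+t\underline m}.
$$

**(F3) Martingales** [20]. Martingale differences satisfy Burkholder's inequality $\|\sum d_k\|_4^2\le C\sum\|d_k\|_4^2$. Suppose an array of real martingale differences satisfies $\sum_k\mathbb E_{k-1}d_{nk}^2\to s^2$ in probability, with $s$ constant, and $\sum_k\mathbb E\,d_{nk}^2\mathbf 1_{|d_{nk}|>\varepsilon}\to0$ for all $\varepsilon>0$. Then $\sum_kd_{nk}\Rightarrow N(0,s^2)$.

We first check that $\mu$ and $\sigma$ are well defined. By (F2), $\omega$ is analytic on $\mathbb C\setminus J$, avoids $\operatorname{supp}H$, and satisfies $z=\omega+y\alpha_1-y\phi_2$. This includes $z=0$ when $0\notin J$, since then $\underline m$ has a simple pole at $0$ and $0\notin\operatorname{supp}H$. Hence
$$
z-w=(\omega(z)-\omega(w))(1-a(z,w)),\qquad 1=\omega'(z)(1-a(z,z)).\tag{2}
$$
So $1-a$ has no zeros. The domain $(\mathbb C\cup\{\infty\})\setminus J$ is simply connected, and $\phi_j$ and $a$ vanish at infinity. With the branch of the logarithm that vanishes there, $\mu$ and $\sigma$ are analytic off $J$ and vanish when an argument is $\infty$.

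## 3. One observation

For a $p\times p$ matrix $A$ write
$$
\langle A\rangle=\frac1n\operatorname{tr}(A\Sigma),\qquad \tau=\langle I\rangle\asymp1,\qquad
A^\circ=A-\frac{\langle A\rangle}{\tau}I,\qquad \hat A=\Sigma^{1/2}A\Sigma^{1/2}.
$$
Then $\langle A^\circ\rangle=0$ and $\|A^\circ\|\le2\|A\|$. Let $Z=(\zeta_1,\dots,\zeta_p)^\top$ be one of the $Z_k$, and put
$$
x=\Sigma^{1/2}Z,\qquad r=\frac{|x|^2}{n\tau},\qquad v=\frac{x}{\sqrt{nr}},
$$
$$
\xi(A)=\frac{x^\top Ax-\operatorname{tr}A\Sigma}{\sqrt n},\qquad \Delta(A)=v^\top Av-\langle A\rangle .
$$
A subscript $k$ indicates that $Z=Z_k$. Thus $S=\sum_k v_kv_k^\top$. Note that $|v|^2\le\tau$, so $|\Delta(A)|\le2\tau\|A\|$. For symmetric $A$ and $B$, expanding the product gives
$$
\Gamma(A,B):=\mathbb E\,\xi(A)\xi(B)=2\langle A\Sigma B\rangle+\frac\kappa n\sum_i\hat A_{ii}\hat B_{ii}.\tag{3}
$$

**Lemma 1.** *For every $\varepsilon>0$, $\mathbb P(|r-1|>\varepsilon)=o(1/n)$. The variables $n|\Delta(A)|^2$, indexed by $n$ and by complex matrices with $\|A\|\le1$, are uniformly integrable. Uniformly over $\|A\|,\|B\|\le1$,*
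$$
n\,\mathbb E\Delta(A)\Delta(B)=\Gamma(A^\circ,B^\circ)+o(1),\qquad
n\,\mathbb E\Delta(A)=-\tau^{-1}\Gamma(A^\circ,I)+o(1).
$$
*In particular, $|\mathbb E\Delta(A)|+\mathbb E|\Delta(A)|^2=O(1/n)$ and $\mathbb E|\Delta(A)|^3=o(1/n)$.*

*Proof.* Write
$$
\sqrt n\,\xi(A)=\sum_i\hat A_{ii}(\zeta_i^2-1)+\sum_i\zeta_i\sum_{j<i}(\hat A_{ij}+\hat A_{ji})\zeta_j .
$$
Since $\sum_{i,j}|\hat A_{ij}|^2=O(n)$, two applications of Burkholder's inequality show that the second sum is $O(\sqrt n)$ in $L^4$. In the first sum, split $\zeta_i^2-1$ into a bounded centred variable and a centred variable of arbitrarily small variance. This writes $\xi(A)$ as a term bounded in $L^4$ plus a term arbitrarily small in $L^2$, uniformly in $n$ and $A$. Hence the $|\xi(A)|^2$ are uniformly integrable.

The definitions give the following identities, also when $x=0$:
$$
r\sqrt n\,\Delta(A)=\xi(A^\circ),\qquad r=1+\frac{\xi(I)}{\tau\sqrt n}.\tag{4}
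$$
The second identity and uniform integrability give $\mathbb P(|r-1|>\varepsilon)=o(1/n)$.

On the event $|r-1|\le\varepsilon\le\frac12$ we have $|\sqrt n\Delta(A)-\xi(A^\circ)|\le2\varepsilon|\xi(A^\circ)|$. On its complement, both $n|\Delta(A)|^2=O(n)$ and $|\xi(A^\circ)|^2$ have integral $o(1)$. Therefore
$$
\sup_{\|A\|\le1}\big\|\sqrt n\,\Delta(A)-\xi(A^\circ)\big\|_2\to0 .
$$
This proves the uniform integrability and the first formula. Taking expectations in (4) gives $n\mathbb E\Delta(A)=-\tau^{-1}\mathbb E[\xi(I)\sqrt n\Delta(A)]$, which proves the second. The third-moment bound holds because $\Delta(A)$ is bounded and $n|\Delta(A)|^2$ is uniformly integrable. ∎

Let $\mathbb E_k$ denote expectation given $Z_1,\dots,Z_k$. Since Lemma 1 is uniform in $A$, it applies to $\Delta_k(A)$ under $\mathbb E_{k-1}$ whenever $A$ is bounded and *predictable*, meaning a function of $Z_1,\dots,Z_{k-1}$.

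## 4. The interpolation

Let $z$ range over a bounded set, with either $\eta:=\operatorname{Im}z>0$, or $z<0$ and $\eta:=|z|$. In this section, $C$ and all implied constants are at most $C_0\eta^{-q}$, where $C_0$ and the positive integer $q$ do not depend on $n$, $k$ or $z$.

Let $m_n$ be the Stieltjes transform of $F_{y_n,H_p}$, and set
$$
b=1-y_n-y_nzm_n(z)=\int\frac{z}{z-\lambda}\,d\underline F_{y_n,H_p}(\lambda),\qquad
Q=(b\Sigma-z)^{-1},\qquad g=\langle Q\rangle .
$$
Then $|b|\le C$ and $\operatorname{Im}b\le0$, and $0<b\le1$ if $z<0$. So for real symmetric $Y\ge0$ and $s\ge0$,
$$
\|(Y+sb\Sigma-z)^{-1}\|\le1/\eta .
$$
This bounds every inverse matrix below. Equation (1) says that $\operatorname{tr}Q=pm_n$. Taking the trace of $(b\Sigma-z)Q=I$ then gives
$$
b(1+g)=1.\tag{5}
$$

Now replace the $n$ copies of $b\Sigma/n$ in $Q^{-1}$ by the observations, one at a time:
$$
M_k=\sum_{j\le k}v_jv_j^\top+\Big(1-\frac kn\Big)b\Sigma-z,\qquad R_k=M_k^{-1},\qquad D_k=R_k-R_{k-1}.
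$$
Thus $R_0=Q$ and $R_n=(S-z)^{-1}$. At step $k$ we abbreviate $R=R_{k-1}$ and $v=v_k$, and put
$$
e_k=\langle R_k\rangle-g,\qquad \delta_k=v^\top Rv-g=\Delta_k(R)+e_{k-1}.
$$
Both are bounded by $C$.

Let $R^+=(M_{k-1}+vv^\top)^{-1}=(M_k+b\Sigma/n)^{-1}$. The Sherman–Morrison and resolvent identities give
$$
R^+-R=-\beta Rvv^\top R,\qquad R_k-R^+=\frac bnR_k\Sigma R^+,\qquad
\beta=\frac1{1+v^\top Rv}=1-v^\top R^+v .
$$
So $|\beta|\le C$, and both differences have trace norm at most $C$. Hence, with both errors measured in trace norm,
$$
D_k=O(1),\qquad D_k=-\beta Rvv^\top R+\frac bnR\Sigma R+O(1/n).\tag{6}
$$
Moreover, (5) gives
$$
\beta=b-b\beta\delta_k=b-b^2\delta_k+O(|\delta_k|^2).\tag{7}
$$
The two main terms in (6) therefore nearly cancel on average, which leads to the basic estimate.

**Lemma 2.** *For deterministic $A$ with $\|A\|\le1$ and all $k\le n$,*
$$
\mathbb E|\operatorname{tr}A(R_k-Q)|^2\le e^{C}.
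$$

*Proof.* First let $A$ be predictable with $\|A\|\le1$, and put $B=RAR$. By (6) and (7),
$$
\operatorname{tr}AD_k=-b\Delta_k(B)+b^2\langle B\rangle\delta_k+O\big(|\delta_k|^2+|\Delta_k(B)|^2+1/n\big).
$$
Since $e_{k-1}$, $\delta_k$ and $\Delta_k(B)$ are bounded, Lemma 1 yields
$$
|\mathbb E_{k-1}\operatorname{tr}AD_k|\le C(|e_{k-1}|+1/n),\qquad
\mathbb E_{k-1}|\operatorname{tr}AD_k|^2\le C(|e_{k-1}|^2+1/n).\tag{8}
$$
For deterministic $A$, split $\sum_{j\le k}\operatorname{tr}AD_j$ into its drift and a martingale. Cauchy–Schwarz and orthogonality give
$$
\begin{aligned}
\mathbb E|\operatorname{tr}A(R_k-Q)|^2
&\le2n\sum_{j\le k}\mathbb E|\mathbb E_{j-1}\operatorname{tr}AD_j|^2+2\sum_{j\le k}\mathbb E|\operatorname{tr}AD_j|^2\\
&\le C+\frac Cn\sum_{j<k}\mathbb E|ne_j|^2 .
\end{aligned}
$$
Since $ne_k=\operatorname{tr}\Sigma(R_k-Q)$, the choice $A=\Sigma/\|\Sigma\|$ and the discrete Gronwall inequality give $\mathbb E|ne_k|^2\le Ce^C$. Substituting this back and enlarging $C$ proves the lemma. ∎

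## 5. Log-determinants

Fix $z,w<0$. A tilde marks a quantity evaluated at $w$ instead of $z$. Constants may now depend on $z$ and $w$. The symbols $O_1$ and $o_1$ denote bounds in $L^1$, uniform in $k$. Lemmas 1 and 2 and (8) give, for bounded predictable $A$,
$$
\|e_k\|_2=O(1/n),\qquad \|\delta_k\|_2+\|\operatorname{tr}AD_k\|_2=O(n^{-1/2}).\tag{9}
$$

The next lemma follows the two terms of (3) along the interpolation. Put
$$
u_k=u_k(z,w)=b\tilde b\,\langle R_k\Sigma\tilde R_k\rangle .
$$
The matrices $Q$, $\tilde Q$ and $\Sigma$ commute, and $0\le\tilde b\Sigma\tilde Q\le I$. So $0\le u_0\le bg=g/(1+g)$, and $u_0$ is bounded away from $1$.

**Lemma 3.** *Uniformly in $k\le n$,*
$$
u_k=\frac{u_0}{1-ku_0/n}+O_1(n^{-1/2}),\qquad
\frac1n\sum_i\big[(\hat R_k-\hat Q)_{ii}\big]^2=O_1(n^{-1/2}).
$$

*Proof.* We have
$$
n(u_k-u_{k-1})=b\tilde b\,\big[\operatorname{tr}(D_k\Sigma\tilde R\Sigma)+\operatorname{tr}(R\Sigma\tilde D_k\Sigma)+\operatorname{tr}(D_k\Sigma\tilde D_k\Sigma)\big].
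$$
The first two traces are $O_1(n^{-1/2})$ by (9). By (6), $D_k$ has bounded trace norm and equals $-\beta Rvv^\top R$ up to $O(1/n)$ in operator norm. By (7), (9) and Lemma 1, the third trace is therefore
$$
\beta\tilde\beta\,(v^\top R\Sigma\tilde Rv)^2+O(1/n)=b\tilde b\,\langle R\Sigma\tilde R\rangle^2+O_1(n^{-1/2}).
$$
Thus
$$
u_k-u_{k-1}=u_{k-1}^2/n+O_1(n^{-3/2}).
$$
It follows that $\gamma_k=(1-ku_0/n)u_k-u_0$ satisfies $\gamma_0=0$ and $\gamma_k=(1+u_{k-1}/n)\gamma_{k-1}+O_1(n^{-3/2})$. As $u_k$ is bounded, $\gamma_k=O_1(n^{-1/2})$. This is the first claim.

Let $W_k$ be the diagonal part of $\hat R_k-\hat Q$. Then
$$
\operatorname{tr}W_k^2-\operatorname{tr}W_{k-1}^2=2\operatorname{tr}(\hat W_{k-1}D_k)+\sum_i[(\hat D_k)_{ii}]^2 .
$$
The first term is $O_1(n^{-1/2})$ by (9). The second is at most $C\sum_i(\Sigma^{1/2}Rv)_i^4+C/n$. This last sum is always bounded, and on $\{r_k\ge\frac12\}$ it is at most $4n^{-2}\sum_i(\hat RZ_k)_i^4=O_1(1/n)$. Since $\mathbb P(r_k<\frac12)=o(1/n)$, the second term is $O_1(1/n)$. Summing over $k$ proves the second claim. ∎

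**Proposition 4.** *Suppose $\kappa=0$ or $\Sigma=I$, and let $\ell_z(\lambda)=\log(\lambda-z)$. The finite-dimensional distributions of $(G_n(\ell_z))_{z<0}$ converge to those of a Gaussian process with mean $\mu$ and covariance $\sigma$.*

*Proof.* **Step 1: deterministic limits.** Equation (5) reads
$$
b+y_n\int\frac{bt}{bt-z}\,dH_p(t)=1 .
$$
As a function of $b\ge0$, the left side is strictly increasing, and it converges to the corresponding function for $(y,H)$. Hence $b\to-z\underline m(z)$, that is, $z/b\to\omega(z)$. Since $bQ=(\Sigma-z/b)^{-1}$,
$$
\langle bQ\rangle\to y\phi_1(z),\quad \langle bQ\Sigma\rangle\to y\phi_2(z),\quad u_0\to a(z,w),\quad \tau\to y\alpha_1,\quad\langle\Sigma\rangle\to y\alpha_2.\tag{10}
$$
Lemma 3 and a Riemann sum now give
$$
\frac1n\sum_ku_k\to-\log(1-a(z,w))\quad\text{in }L^1.\tag{11}
$$

**Step 2: the martingale.** Expand $\Gamma(bR_k^\circ,I)$ and $\Gamma(bR_k^\circ,\tilde b\tilde R_k^\circ)$ using (3) and bilinearity. In traces containing one resolvent, Lemma 2 lets us replace $R_k,\tilde R_k$ by $Q,\tilde Q$ at a cost of $o_1(1)$. In the $\kappa$-terms, Lemma 3 and Cauchy–Schwarz allow the same replacement. The only remaining term is $2u_k$. Thus
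$$
\begin{aligned}
\Gamma(bR_k^\circ,I)&=\Gamma(bQ^\circ,I)+o_1(1),\\
\Gamma(bR_k^\circ,\tilde b\tilde R_k^\circ)&=2u_k+\big[\Gamma(bQ^\circ,\tilde b\tilde Q^\circ)-2u_0\big]+o_1(1).
\end{aligned}\tag{12}
$$
The $\kappa$-terms on the right vanish, because either $\kappa=0$, or $\Sigma=I$ and then $Q^\circ=0$. This is the only use of that hypothesis. So (3) and (10) give
$$
-\tau^{-1}\Gamma(bQ^\circ,I)\to\rho(z),\qquad \Gamma(bQ^\circ,\tilde b\tilde Q^\circ)-2u_0\to K(z,w).
$$

Put $X_k(z)=b\Delta_k(R_{k-1})$. By Lemma 1, (11) and (12),
$$
\sum_k\mathbb E_{k-1}X_k(z)\to\rho(z),\qquad \sum_k\mathbb E_{k-1}X_k(z)X_k(w)\to\sigma(z,w)\tag{13}
$$
in probability. Also $\mathbb E_{k-1}X_k=O(1/n)$, and the variables $nX_k^2$ are uniformly integrable, which gives the Lindeberg condition. By (F3) and the Cramér–Wold device, $\sum_kX_k(z)$ has Gaussian finite-dimensional limits with mean $\rho$ and covariance $\sigma$.

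Furthermore,
$$
\sum_kX_k(z)^2\to\sigma(z,z)\quad\text{in probability}.\tag{14}
$$
To see this, cut $nX_k^2$ at a level $L$ in $\sum_k(X_k^2-\mathbb E_{k-1}X_k^2)$. The bounded part has variance at most $L^2/n$, and the rest is uniformly small in $L^1$ when $L$ is large. Now use (13).

**Step 3: telescoping.** Computing $\det(M_{k-1}+vv^\top)$ in two ways gives
$$
\log\det M_k-\log\det M_{k-1}=\log(1+v^\top Rv)-\log\det\Big(I+\frac bnR_k\Sigma\Big).
$$
The numbers $v^\top Rv$ and $g$ are nonnegative, and the eigenvalues of $bR_k\Sigma/n$ lie in $[0,C/n]$. By Taylor's formula and (5), the right side equals
$$
\Big[-\log b+b\delta_k-\tfrac12b^2\delta_k^2+O(|\delta_k|^3)\Big]-\Big[1-b+be_k-\frac{u_k(z,z)}{2n}+O(n^{-2})\Big].
$$
Sum over $k$. We have $b\delta_k-be_k=X_k+b(e_{k-1}-e_k)$, and the last term telescopes to $-be_n=o_1(1)$. By (9) and Lemma 1, $b^2\delta_k^2=X_k^2+O_1(n^{-3/2})$ and $\mathbb E|\delta_k|^3=o(1/n)$. Hence
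$$
\log\det(S-z)-\Phi(z)=\sum_kX_k-\frac12\sum_kX_k^2+\frac1{2n}\sum_ku_k(z,z)+o_1(1),\tag{15}
$$
where $\Phi(z)=\log\det(b\Sigma-z)-n\log b-n(1-b)$.

By (5),
$$
\Phi'(z)=nb'(z)\,(g-1/b+1)-\operatorname{tr}Q=-pm_n(z).
$$
Also $b\to1$ as $z\to-\infty$, so $\Phi(z)-p\log|z|\to0$. These two facts show that $\Phi(z)=p\int\ell_z\,dF_{y_n,H_p}$. The left side of (15) is therefore $G_n(\ell_z)$.

By Step 2 and (11), the right side has Gaussian finite-dimensional limits with covariance $\sigma$ and mean
$$
\rho(z)-\tfrac12\sigma(z,z)-\tfrac12\log(1-a(z,z))=\mu(z).\qquad∎
$$

## 6. Analytic test functions

By Lemma 1 and a union bound, $\max_k|r_k-1|\to0$ in probability. When all $r_k$ are positive, $S$ lies between $(\max_k r_k)^{-1}$ and $(\min_k r_k)^{-1}$ times the matrix $n^{-1}\sum_k x_kx_k^\top$. So (F1) and (F2) give
$$
\mathbb P(\operatorname{supp}\nu_n\subset U)\to1\quad\text{for every neighbourhood $U$ of $J$.}\tag{16}
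$$

Let $T_n(z)=\int(\lambda-z)^{-1}d\nu_n(\lambda)$. In the upper half-plane, $T_n=\operatorname{tr}(R_n-Q)$. By Lemma 2 and complex conjugation, for nonreal $z$ in any bounded set,
$$
\mathbb E|T_n(z)|\le\exp\big(C_0|\operatorname{Im}z|^{-q}\big).\tag{17}
$$
Because $T_n$ is analytic, this crude bound is enough.

**Lemma 5.** *On every compact subset of $\mathbb C\setminus J$, the supremum of $|T_n|$ is bounded in probability.*

*Proof.* It suffices to treat a neighbourhood of each point $c\notin J$. For nonreal $c$, use (17) and Cauchy's formula on a small circle.

For real $c$, put $\theta=\pi/(3(q+1))$. Let $P$ be the closed rhombus with vertices $c\pm h$ and $c\pm\mathrm ih\tan\theta$, where $h>0$ is so small that $P\cap J=\emptyset$. Define
$$
\psi(z)=\exp\big(-(h+z-c)^{-q-1}-(h-z+c)^{-q-1}\big).
$$
On $P$, the numbers $h\pm(z-c)$ have arguments in $[-\theta,\theta]$. So each of the two powers has real part at least half its modulus. Hence $\psi$ extends continuously to $P$, with value zero at $c\pm h$. It is analytic and nonzero in the interior.

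On $\partial P$, one of the numbers $h\pm(z-c)$ has modulus $|\operatorname{Im}z|/\sin\theta$. Therefore
$$
|\psi(z)|\le\exp\big(-\tfrac12(\sin\theta)^{q+1}|\operatorname{Im}z|^{-q-1}\big)\quad\text{on }\partial P .
$$
Together with (17), this shows that $\mathbb E\int_{\partial P}|\psi T_n|\,|dz|$ is bounded in $n$.

By (16), $T_n$ is analytic near $P$ with probability tending to one. On that event, Cauchy's formula for $\psi T_n$ bounds $|T_n|$ on a small disc about $c$ by a constant times $\int_{\partial P}|\psi T_n|\,|dz|$. ∎

**Proof of the theorem.** Choose a closed rectangle $V$, symmetric about the real axis, that contains $J$ in its interior and near which all the $f_i$ are analytic. Write $\|f\|_V=\sup_V|f|$. By (16), with probability tending to one, every $f$ analytic near $V$ satisfies
$$
|G_n(f)|=\Big|\frac1{2\pi}\oint_{\partial V}f\,T_n\,dz\Big|\le Y_n\|f\|_V,\qquad Y_n=\int_{\partial V}|T_n|\,|dz| .\tag{18}
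$$
By Lemma 5, $Y_n$ is bounded in probability. This proves (a), for every $\kappa$.

For (b), let $\mathcal L$ be the real linear span of $1$ and the functions $\ell_s$ with $s<-\max_{\lambda\in V}|\lambda|$. Integration by parts and Cauchy's formula in the exterior of $V$ give
$$
\mathsf m(\ell_s)=-\frac1{2\pi\mathrm i}\oint_{\partial V}\frac{\mu(z)}{z-s}\,dz=\mu(s).
$$
The same computation in each variable gives $\mathsf c(\ell_s,\ell_t)=\sigma(s,t)$. Constants contribute nothing to $G_n$, $\mathsf m$ or $\mathsf c$. So Proposition 4 gives
$$
G_n(f)\Rightarrow N(\mathsf m(f),\mathsf c(f,f))\qquad\text{for }f\in\mathcal L.\tag{19}
$$

Let $s\to-\infty$ in the expansion $\ell_s(\lambda)-\log|s|=-\sum_{j\ge1}\lambda^j/(js^j)$. By induction on $j$, every monomial $\lambda^j$ lies in the $\|\cdot\|_V$-closure of $\mathcal L$. By Runge's theorem, so does every $f$ that is analytic near $V$ and real on the real axis.

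The functionals $\mathsf m$ and $\mathsf c$ are continuous in this norm, so (18) extends (19) to all such $f$. Linearity and the Cramér–Wold device give joint convergence. Finally, any function analytic near $V$ is a complex linear combination of two such functions. ∎

## 7. Agreement with the formulas of [1]

We have $1/(t-\omega)=\underline m/(1+t\underline m)$. Write $a=a(z,z)$. By (2), $\underline m'=\underline m^2/(1-a)$, so
$$
\phi_j'=\int\frac{t^j\underline m'\,dH}{(1+t\underline m)^2}=\frac{\underline m}{1-a}\int\frac{t^j\underline m\,dH}{(1+t\underline m)^2}.
$$
Differentiating $\mu$ gives
$$
\begin{aligned}
\mu'={}&-\frac{1}{(1-a)^2}\int\frac{y\,t^2\underline m^3\,dH}{(1+t\underline m)^3}\\
&+\Big[\frac{2\alpha_2}{\alpha_1^2}\phi_1'-\frac2{\alpha_1}\phi_2'+\frac{2y}{\alpha_1}\phi_1\phi_2'+\frac{2y}{\alpha_1}\phi_2\phi_1'-\frac{2y\alpha_2}{\alpha_1^2}\phi_1\phi_1'\Big].
\end{aligned}
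$$
The first line gives the first integral in the mean in [1, Theorem 1(i)]. The five terms in brackets are, in order, $\underline m/(1-a)$ times the five terms of the function called $R_0(z)$ there.

The first identity in (2) gives
$$
\begin{aligned}
\partial_z\partial_w\sigma={}&\frac{2\underline m'(z)\underline m'(w)}{(\underline m(z)-\underline m(w))^2}-\frac2{(z-w)^2}\\
&-\frac{2y}{\alpha_1}\phi_1'(z)\phi_2'(w)-\frac{2y}{\alpha_1}\phi_2'(z)\phi_1'(w)+\frac{2y\alpha_2}{\alpha_1^2}\phi_1'(z)\phi_1'(w).
\end{aligned}
$$
On disjoint contours, the term $(z-w)^{-2}$ integrates to zero. The other four terms give, in order, the four integrals in the covariance in [1, Theorem 1(i)].

If $\Sigma=I$, then $\alpha_1=\alpha_2=1$ and $\phi_1=\phi_2=\underline m/(1+\underline m)$. The second lines of the last two displays become
$$
\frac{2y\,\underline m^3}{(1+\underline m)^3(1-a)}\qquad\text{and}\qquad
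-\frac{2y\,\underline m'(z)\underline m'(w)}{(1+\underline m(z))^2(1+\underline m(w))^2},
$$
which give the formulas of [1, Theorem 1(ii)].
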